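\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Pathwise uniqueness for random time changes]{Pathwise Uniqueness for Random Time Changes and Limit Theorems without Martingales}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Martingale problem, multiparameter time change, path-by-path uniqueness, strong solution, limit theorems, L\'evy process}

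\begin{abstract}
We study Kurtz's time-change equations, which build a Markov process from independent L\'evy processes running on state-dependent clocks. We prove that for almost every driving path the equation has at most one solution, provided the rates are positive and either Lipschitz (nondegenerate Brownian drivers) or $C^{1,1}$ (arbitrary L\'evy drivers). Hence every uniformly elliptic diffusion with bounded Lipschitz coefficients is an almost surely continuous function of a Brownian path in the local uniform topology. Moreover, convergence of the drivers implies convergence of the solutions, with no martingale or Markov structure for the approximations. We also show that strong solutions can fail to exist for positive rates of any H\"older order below one, and for smooth rates which vanish.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The standard way to prove convergence to a diffusion is the \emph{martingale problem method} of Stroock and Varadhan \cite{SV}. It was extended to general Markov processes in \cite{EK} and to semimartingales in \cite{JS}. Criens, Pfaffelhuber and Schmidt \cite{CPS} gave it an abstract form which covers general path spaces and fixed times of discontinuity. Each version requires that certain functionals of the approximating processes be asymptotically martingales. When these processes are driven by dependent noise, this is the difficult part.

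It would be simpler to write the limit as a continuous function of its noise and to apply the continuous mapping theorem. It\^o's equation does not allow this, as its solution map is in general discontinuous in the uniform topology. One has to control the approximating noise further, through a semimartingale condition \cite{KP} or through its iterated integrals \cite{Ly}.

There is a second classical representation of Markov processes, the \emph{time-change equation}
\begin{equation}\label{eq:TC}
X_t=x+\sum_{k=1}^m Y_k\Big(\int_0^t\beta_k(s,X_s)\,ds\Big)+\int_0^t b(s,X_s)\,ds ,
\end{equation}
where $Y_1,\dots,Y_m$ are independent $\R^d$-valued L\'evy processes. For $Y_k=\zeta_kW_k$, with vectors $\zeta_k$ and real Brownian motions $W_k$, it describes the diffusion with drift $b$ and diffusion matrix $\sum_k\beta_k\zeta_k\zeta_k^*$. This is the form in which diffusion approximations of population and reaction models arise, see \cite{Ku78} and \cite[Chapter 11]{EK}. The weak theory of \eqref{eq:TC} and its equivalence to a martingale problem are due to Kurtz, see \cite{Ku80}, \cite[Chapter 6]{EK} and \cite{Ku14}. That theory leaves a basic question open:
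\begin{center}
\emph{Is $X$ determined by the paths of $Y_1,\dots,Y_m$?}
\end{center}
The answer is elementary for Poisson drivers. Positive results are also known for a single clock \cite{DGPR,EK,KS}, and for affine processes \cite{CPU,GT}, whose equations have a monotone structure. For several Brownian drivers and general rates we know of no earlier answer, even when the rates are smooth and bounded away from zero. The obstacle is that the clocks solve an ordinary differential equation whose vector field is only as regular as a Brownian path.

In this article we answer the question. Our results are the following.
\begin{enumerate}
\item[(i)] For positive rates, \eqref{eq:TC} has at most one solution for almost every driving path, among all solutions, adapted or not (Theorem~\ref{thm:uniq}). Lipschitz coefficients suffice for nondegenerate Brownian drivers, and $C^{1,1}$ coefficients suffice for all L\'evy drivers. The dependence on time may be merely measurable.
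\item[(ii)] The solution map is almost surely continuous (Theorems~\ref{thm:stab} and \ref{thm:limit}). Thus any functional limit theorem for the drivers transfers to the solutions, and no correction terms appear.
\item[(iii)] Strong existence can fail if the rates are positive and $\gamma$-H\"older, for every $\gamma<1$, and also if they are smooth but allowed to vanish (Theorem~\ref{thm:sharp}). In both examples the martingale problem is well-posed.
\end{enumerate}

Let us explain the idea behind (i). If the clocks of two solutions differ by $\e$, the solutions differ by about $\sqrt\e$, which is too much for Gronwall's lemma. It\^o's formula does not apply to their difference either, because a clock which lags behind reads noise that the other solution has already revealed. However, positive rates force each solution to overtake the present clock readings of the other within a time of order $\e$. Conditioning with this delay turns the difference of the clocks into an approximate martingale, whose increments over time $\e$ have size $\e^{3/2}$. These add up to $\e$ over a unit of time, as they would for an It\^o equation with Lipschitz coefficients.

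Several tools are borrowed. Delayed conditioning is in the spirit of Gordin's martingale approximation \cite{Go} and of stochastic sewing \cite{Le}. For Lipschitz rates we use a corrector as in Zvonkin's method \cite{Zv}, together with maximal functions and Krylov's estimate as in \cite{Zh}. Uniqueness for almost every path was introduced for It\^o equations by Davie \cite{Da}, and the telescoping argument in Section~\ref{sec:proofs} adapts that of Shaposhnikov \cite{Sh}.

Section~\ref{sec:setting} contains the setting and the main results. Section~\ref{sec:stab} proves uniqueness and stability, Section~\ref{sec:limit} treats limit theorems, and Section~\ref{sec:counter} gives the counterexamples.

We use the following notation.
\begin{enumerate}
\item[-] $A\lesssim B$ and $A=O(B)$ mean $|A|\le CB$ for a constant $C$.
\item[-] Inequalities and maxima in $\R_+^m$ are componentwise, and $\nabla$ acts on $x$.
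\item[-] $\mathbb{D}$ is the space of c\`adl\`ag paths $\R_+\to\R^d$ with the Skorokhod $J_1$ topology. $L^0$ is the space of classes of Borel paths, with convergence in Lebesgue measure on bounded intervals.
\item[-] $W^{1,2}_q$ is the space of functions $u(t,x)$ with $u,\partial_tu,\nabla u,\nabla^2u\in L^q$.
\end{enumerate}

\section{Time-Change Equations}\label{sec:setting}

\subsection{The Setting}
Let $Y=(Y_1,\dots,Y_m)$ be independent $\R^d$-valued L\'evy processes, defined on their canonical space. Let $D\subset\R^d$ be open and let
\[
V\triangleq(\beta_1,\dots,\beta_m,b)\colon\R_+\times D\to(0,\infty)^m\times\R^d
\]
be Borel. For $z=(\tau,y)\in\R_+^m\times\R^d$ we set $\Xi(z)\triangleq y+\sum_kY_k(\tau_k)$. Then \eqref{eq:TC} says that $X_t=\Xi(z(t))$, where $z(0)=(0,x)$ and
\begin{equation}\label{eq:ODE}
z'(t)=V(t,\Xi(z(t))).
\end{equation}
For a fixed path of $Y$, a \emph{solution} on $[s,s']$ is an absolutely continuous function $z$ such that $\Xi(z)$ stays in $D$ and \eqref{eq:ODE} holds almost everywhere. We call $\tau_1,\dots,\tau_m$ its \emph{clocks}.

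\begin{assumption}\label{ass:loc}
On every compact subset of $\R_+\times D$, the function $V$ is bounded and Lipschitz in $x$ uniformly in $t$, and the $\beta_k$ are bounded away from zero. Moreover, one of the following holds:
\begin{enumerate}
\item[(L)] Each $Y_k$ has finitely many jumps on bounded intervals, and the sum of the Gaussian covariance matrices $c_k$ of the $Y_k$ is positive definite.
\item[(S)] $\nabla V$ exists and, on every compact set, is Lipschitz in $x$ uniformly in $t$.
\end{enumerate}
\end{assumption}

\begin{assumption}\label{ass:glob}
Assumption~\ref{ass:loc} holds with $D=\R^d$, and there is a $K\ge1$ such that $|V|\le K$ and $\beta_k\ge1/K$ for all $k$.
\end{assumption}

Under Assumption~\ref{ass:glob}, we call an absolutely continuous path $z=(\tau,y)$ on $[s,s']$ \emph{admissible} if $|z'|\le K$ and $\tau_k'\ge1/K$ a.e. for all $k$. Its \emph{defect} is
\[
\rho(z)\triangleq\int_s^{s'}\big|z'(t)-V(t,\Xi(z(t)))\big|\,dt .
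\]

\subsection{Stopping Points}
Let $(\cF_u)_{u\in\R_+^m}$ be the complete, right-continuous version of the filtration $\sigma(Y_k(v)\colon v\le u_k,\ k\le m)$. An $\R^m_+$-valued random variable $\sigma$ is a \emph{stopping point} if $\{\sigma\le u\}\in\cF_u$ for all $u$. Then $\cF_\sigma$ consists of the events $B$ with $B\cap\{\sigma\le u\}\in\cF_u$ for all $u$. We use the following standard facts, see \cite[Section 2.8 and Chapter 6]{EK}. Here $\sigma,\sigma'$ are bounded stopping points.
\begin{enumerate}
\item[(P1)] The maximum $\sigma\vee\sigma'$ is a stopping point, and so is any $\cF_\sigma$-measurable variable which is $\ge\sigma$. If $B\in\cF_\sigma$ and $\sigma\le\sigma'$ on $B$, then $B\in\cF_{\sigma'}$.
\item[(P2)] The family $(Y_k(\sigma_k+\cdot)-Y_k(\sigma_k))_{k\le m}$ is independent of $\cF_\sigma$ and distributed as $Y$.
\item[(P3)] Optional sampling holds for right-continuous $(\cF_u)$-martingales. In particular, suppose that the $Y_k$ are centered and square integrable, $B\in\cF_\sigma$, and $\sigma\le\sigma'$ on $B$. Then, on $B$, the increments $N_k\triangleq Y_k(\sigma_k')-Y_k(\sigma_k)$ satisfy
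\[
E[N_k|\cF_\sigma]=0,\qquad E[N_jN_k^*|\cF_\sigma]=\1_{\{j=k\}}\operatorname{Cov}(Y_k(1))\,E[\sigma_k'-\sigma_k|\cF_\sigma].
\]
\end{enumerate}
Property (P1) is immediate from the definitions. Properties (P2) and (P3) follow for discrete stopping points by splitting according to their values, and in general by approximation from above.

\subsection{The Results}

\begin{theorem}\label{thm:uniq}
Let Assumption~\ref{ass:loc} hold. For almost every path of $Y$ the following is true: for all $0\le s<s'$, any two solutions of \eqref{eq:ODE} on $[s,s']$ which agree at time $s$ are equal.
\end{theorem}

This will be deduced from a quantitative estimate.

\begin{theorem}\label{thm:stab}
Let Assumption~\ref{ass:glob} hold. Suppose that the $Y_k$ are centered with bounded jumps, and that they are continuous in case \textup{(L)}. For all $T>0$ and $\kappa\in(0,1)$ there is an a.s. finite random variable $C$ such that
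\begin{equation}\label{eq:stab}
\sup_{s\le t\le s'}|z(t)-\wt z(t)|\le C\big(|z(s)-\wt z(s)|+\rho(z)+\rho(\wt z)\big)^{1-\kappa}
\end{equation}
for all $[s,s']\subset[0,T]$ and all admissible paths $z,\wt z$ on $[s,s']$ with $|z(s)|,|\wt z(s)|\le T$.
\end{theorem}

The unique solution is nonanticipating and has the expected law.

\begin{theorem}\label{thm:strong}
Let Assumption~\ref{ass:glob} hold and let $x\in\R^d$. Almost surely, \eqref{eq:TC} has exactly one solution $X$. Its clocks $\tau(t)$ are stopping points. With respect to $(\cF_{\tau(t)})_{t\ge0}$, the process $X$ solves the martingale problem for $\langle b,\nabla\rangle+\sum_k\beta_k\mathcal A_k$ on $C_c^\infty(\R^d)$, where $\mathcal A_k$ is the generator of $Y_k$.
\end{theorem}

\begin{remark}\label{rem:all}
On any compact set of positive definite matrices one can write $a=\sum_k\lambda_k(a)\zeta_k\zeta_k^*$ with finitely many fixed vectors $\zeta_k$ and positive weights $\lambda_k$, see \cite{MW}. A partition of unity makes the weights smooth. Hence every uniformly elliptic diffusion with bounded coefficients which are Lipschitz in $x$, uniformly in $t$, falls under case (L).

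In this Brownian case, let $\wt X$ be any solution of \eqref{eq:TC} driven by a path $\wt Y$ with $|\wt Y-Y|\le r\le1$ on $[0,KT]$. The corresponding path $\wt z$ has defect $O(r)$. By \eqref{eq:stab} and the H\"older continuity of $Y$,
\[
\sup_{t\le T}|\wt X_t-X_t|\le C\,r^{1/2-\kappa},
\]
where $C$ depends on the path of $Y$ but not on $\wt Y$.
\end{remark}

Our last main result shows that Lipschitz continuity cannot be lowered to H\"older continuity, and that positivity cannot be dropped.

\begin{theorem}\label{thm:sharp}
Let $d=m=2$, $x=0$, $b=0$, $Y_1=(W_1,0)$ and $Y_2=(0,W_2)$, where $W$ is a planar Brownian motion. Consider either of the following conditions:
\begin{enumerate}
\item[\textup{(a)}] $1/2\le\beta_k\le3/2$, and $\beta_k$ is $\gamma$-H\"older in $x$ uniformly in $t$, for a given $\gamma\in(0,1)$.
\item[\textup{(b)}] $\beta_k\ge0$ and $\sqrt{\beta_k}\in C_b^\infty(\R_+\times\R^2)$.
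\end{enumerate}
There are rates $\beta_1,\beta_2$ satisfying this condition for which the martingale problem is well-posed, but:
\begin{enumerate}
\item[\textup{(i)}] with probability at least $1/2$, equation \eqref{eq:TC} has more than one solution;
\item[\textup{(ii)}] no measurable function of $W$ solves both \eqref{eq:TC} and the martingale problem.
\end{enumerate}
\end{theorem}

\begin{remark}
In case (b) It\^o's equation has smooth coefficients and hence a strong solution. Taking time as a third coordinate makes this example autonomous and keeps it smooth. We do not decide whether a nondegenerate autonomous example exists in case (a), nor whether Lipschitz coefficients suffice for degenerate drivers.
\end{remark}

\section{Uniqueness and Stability}\label{sec:stab}

Until Section~\ref{sec:proofs} we work under the following assumption, to which the general case will be reduced.

\begin{assumption}\label{ass:red}
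The hypotheses of Theorem~\ref{thm:stab} hold. The function $V$ is $K$-Lipschitz in $x$ and equals $V_\infty\triangleq(1,\dots,1,0)$ for $|x|\ge K$. In case (S), $\nabla V$ is $K$-Lipschitz in $x$.
\end{assumption}

Implicit constants depend only on $K,d,m$ and the law of $Y$, unless stated otherwise.

\subsection{Euler Schemes and a Corrector}\label{sec:euler}
For $\eta\in(0,1]$ put $[t]\triangleq\eta\lfloor t/\eta\rfloor$. An \emph{$\eta$-scheme} is the solution of
\[
z'(t)=V(t,X_{[t]}),\qquad X_t\triangleq\Xi(z(t)),
\]
started at a deterministic point at a deterministic time in $\eta\mathbb Z_+$. It is admissible. By (P1) and induction over the grid, $\tau(t)$ is a stopping point and $z(t)$, $X_t$ are $\cF_{\tau(t)}$-measurable. We write
\[
e(t)\triangleq z'(t)-V(t,X_t),\qquad\text{so that}\quad|e(t)|\le K|X_t-X_{[t]}|.
\]

In case (L), property (P3) shows that $X$ is an It\^o process for $(\cF_{\tau(t)})$. Its drift $y'$ is bounded, and its diffusion matrix $\sum_k\tau_k'c_k$ is bounded and uniformly elliptic. For such processes Krylov's estimate
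\begin{equation}\label{eq:kry}
E\Big[\int_s^{s+1}|f(t,X_t)|\,dt\,\Big|\,\cF_{\tau(s)}\Big]\lesssim\|f\|_{L^{d+1}}
\end{equation}
holds, and It\^o's formula is valid for functions in $W^{1,2}_q$ with $q\ge d+1$, see \cite[Chapter 2]{Kr80}.

For a function $U(t,x)$ with values in $\R^{m+d}$, define a linear map $A(t,x)$ on $\R^m\times\R^d$ by
\[
A(t,x)(v,w)\triangleq\tfrac12\sum_kv_k\tr\big(c_k\nabla^2U(t,x)\big)+\nabla U(t,x)\,w ,
\]
where the trace is taken for each component of $U$.

\begin{lemma}\label{lem:corr}
Assume \textup{(L)} and let $q\triangleq4(d+1)$, $s\ge0$ and $r\in(0,1]$. There is a $U\in W^{1,2}_q((s,s+1)\times\R^d)$ with
\begin{equation}\label{eq:PDE}
\partial_tU+AV=V_\infty-V\quad\text{a.e. on }(s,s+r)\times\R^d,
\end{equation}
such that $U,\nabla U,\nabla^2U$ are continuous and uniformly $O(r^{1/q})$. Moreover, there is a Borel function $M\ge0$ with $\|M\|_{L^q}\lesssim1$ such that, for $j=1,2$ and all points of the strip,
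\begin{equation}\label{eq:max}
|\nabla^jU(t',x')-\nabla^jU(t,x)|\lesssim(1+M(t,x))\big(|x-x'|+|t-t'|^{1/2}\big).
\end{equation}
\end{lemma}

\begin{proof}
We have $AV=\frac12\tr(a\nabla^2U)+\nabla U\,b$, where $a\triangleq\sum_k\beta_kc_k$ is bounded, uniformly elliptic, measurable in $t$ and Lipschitz in $x$. For such coefficients and $f\in L^q$, the equation $\partial_tU+AV=f$ with $U(s+1,\cdot)=0$ has a unique solution in $W^{1,2}_q$, and its norm is $O(\|f\|_{L^q})$. See \cite[Theorem 2.1]{Kr07} or the survey \cite{Do}.

Take $f=(V_\infty-V)\1_{(s,s+r)}$, so that $\|f\|_{L^q}+\|\nabla f\|_{L^q}\lesssim r^{1/q}$. Applying the same estimate to spatial difference quotients gives
\[
\|U\|_{W^{1,2}_q}+\|\nabla U\|_{W^{1,2}_q}\lesssim r^{1/q}.
\]
As $q>d+2$, the parabolic embedding theorem \cite[Lemma II.3.3]{LSU} gives the continuity and the uniform bounds. It also shows that $\nabla U$ is $1/2$-H\"older in $t$, which yields \eqref{eq:max} for $j=1$.

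Set $p\triangleq d+3<q$ and $G\triangleq|\partial_t\nabla U|+|\nabla^3U|$, extended by zero outside the strip. Let $Q$ be a cylinder in the strip with radius $R\le1$ and height $R^2$. Apply the embedding to $\nabla U$ minus a suitable affine function of $x$, and use the Poincar\'e inequality and scaling. This gives
\[
\operatorname{osc}_Q\nabla^2U\lesssim R\Big(\frac1{|Q|}\int_QG^p\Big)^{1/p}.
\]
Let $M^p$ be the uncentered parabolic maximal function of $G^p$. Then \eqref{eq:max} holds for $j=2$ at parabolic distances at most one, and at larger distances it follows from boundedness. Finally, $\|M\|_{L^q}\lesssim\|G\|_{L^q}$ by the Hardy--Littlewood theorem.
\end{proof}

\subsection{The Estimate on One Scale}
Let $z,\wt z$ be two $\eta$-schemes, both started no later than time $s$. Quantities belonging to $\wt z$ carry a tilde. For $t\ge s$ we set
\[
\delta(t)\triangleq z(t)-\wt z(t),\qquad\sigma(t)\triangleq\tau(t)\vee\wt\tau(t),\qquad\cG_t\triangleq\cF_{\sigma(t)}.
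\]
Both schemes are adapted to $(\cG_t)$. Define
\[
\Lambda_0\triangleq1+2K(K+1),\qquad\Lambda\triangleq5\Lambda_0+2K,\qquad J\triangleq\lceil K\Lambda\rceil .
\]
The next lemma is the heart of the proof. Note that its bound does not depend on $\e$.

\begin{lemma}\label{lem:key}
There is an $h_0\in(0,1]$ such that, whenever $\sqrt\eta\le\e\le h\le h_0$,
\[
P\Big(\sup_{s\le t\le s+h}|\delta(t)|>\Lambda\e\,\Big|\,\cG_s\Big)\lesssim h^{1/4}\quad\text{on }\{|\delta(s)|\le\e\}.
\]
\end{lemma}

\begin{proof}
Fix an event $B\in\cG_s$ of positive probability on which $|\delta(s)|\le\e$. Throughout the proof we work under $P(\,\cdot\,|B)$. On $B$, this does not change conditional expectations given $\sigma$-fields which contain $B$. Put
\[
t_i\triangleq s+(K+1+i)\e,\qquad n\triangleq\lceil h/\e\rceil,\qquad\nu\triangleq\inf\{i\ge0\colon|\delta(t_i)|>5\Lambda_0\e\},
\]
and write $E_i$ for conditional expectation given $\cG_{t_i}$. Since $|\delta'|\le2K$, we have $|\delta(t_0)|\le\Lambda_0\e$, and $|\delta|\le\Lambda\e$ up to time $t_\nu$. As $t_n\ge s+h$, it suffices to prove that $P(\nu\le n)\lesssim h^{1/4}$.

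All clocks have speed at least $1/K$. Consequently,
\begin{align}
\sigma(s)&\le\tau(t),\wt\tau(t)\quad\text{for }t\ge s+K\e,\label{eq:over0}\\
\sigma(t_i)&\le\tau(t),\wt\tau(t)\quad\text{for }t\ge t_{i+J},\text{ on }\{i\le\nu\}.\label{eq:over}
\end{align}
In case (L), take $U,A,M$ from Lemma~\ref{lem:corr} with $r=(K+J+4)h$, so that $t_{n+J+1}\le s+r$. We choose $h_0$ so small that $r\le1$ and $\|A\|\le1/2$. In case (S), put $U=0$ and $A=0$. In what follows, $0\le i\le n$.

\smallskip
\emph{Step 1: Local fluctuations.} Define
\begin{align*}
\omega_i&\triangleq\sqrt\e+\sum_{k=1}^m\ \sum_{v\in\{\tau_k(t_i),\wt\tau_k(t_i)\}}\ \sup_{0\le u\le K(J+1)\e}|Y_k(v+u)-Y_k(v)|,\\
I_i&\triangleq\int_{t_i}^{t_{i+J+1}}\big(|e(t)|+|\wt e(t)|\big)\,dt .
\end{align*}
By \eqref{eq:over0} and (P1), the event $B$ belongs to $\cF_{\tau(t)}$ and $\cF_{\wt\tau(t)}$ for $t\ge s+K\e$. Note also that $[t]\ge s+K\e$ for $t\ge t_0$. Hence (P2), Doob's inequality and $\eta\le\e^2$ give
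\begin{equation}\label{eq:mom}
E[\omega_i^2]\lesssim\e,\qquad E[I_i^2]\lesssim\e^4,\qquad\text{and in case (L) also }E[\omega_i^{12}]\lesssim\e^6 .
\end{equation}
On $\{i\le\nu\}$ and for $t\in[t_i,t_{i+J+1}]$, we have
\begin{equation}\label{eq:fluc}
|X_t-X_{t_i}|+|\wt X_t-X_{t_i}|\lesssim\omega_i,\qquad|\delta(t)|\lesssim\e,\qquad|\delta(t)-\delta(t_i)|\lesssim\e\omega_i+I_i .
\end{equation}
The first bound uses $|\delta(t_i)|\le\Lambda\e$, and the last one follows from the first because $V$ is Lipschitz.

In case (L), put $M_i\triangleq\e^{-1}\int_{t_i}^{t_{i+1}}M(t,X_t)\,dt$. Apply \eqref{eq:max} with base point $(t,X_t)$ and average over $t\in[t_i,t_{i+1}]$. This shows that, for every fixed constant $C$,
\begin{equation}\label{eq:osc}
\nabla U\text{ and }\nabla^2U\text{ oscillate by }O((1+M_i)\omega_i)\text{ on }[t_i,t_{i+J+1}]\times\{|x-X_{t_i}|\le C\omega_i\}.
\end{equation}
By Jensen's inequality and \eqref{eq:kry}, $\sum_{i\le n}\e E[M_i^4]\lesssim\|M^4\|_{L^{d+1}}\lesssim1$. Set
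\[
\Gamma_i\triangleq(1+M_i)\omega_i^3+I_i\ \text{ in case (L)},\qquad\Gamma_i\triangleq\e\omega_i+I_i\ \text{ in case (S)}.
\]
In both cases $\Gamma_i\ge\e\omega_i+I_i$. From \eqref{eq:mom}, $n\e\le2h$ and the Cauchy--Schwarz inequality we obtain
\begin{equation}\label{eq:Gamma}
\sum_{i\le n}E[\Gamma_i^2]\lesssim\e^2h^{1/2}.
\end{equation}

\smallskip
\emph{Step 2: Delayed conditioning.} Define
\begin{gather*}
H(t)\triangleq\delta(t)+U(t,X_t)-U(t,\wt X_t),\qquad Z_i\triangleq E_i[H(t_{i+J})],\\
A_i\triangleq A(t_{i+J},X_{t_i}),\qquad\Theta_i\triangleq(\operatorname{Id}+A_i)\,\delta(t_i).
\end{gather*}
We claim that, for $i\le n$ and $i<n$ respectively,
\begin{equation}\label{eq:ZT}
|Z_i-\Theta_i|\lesssim E_i[\Gamma_i]\ \text{ on }\{i\le\nu\},\qquad|\Theta_{i+1}-\Theta_i|\lesssim\Gamma_i\ \text{ on }\{i<\nu\}.
\end{equation}
In case (S) both bounds follow from \eqref{eq:fluc}. In case (L) the second follows from \eqref{eq:fluc} and \eqref{eq:osc}, because $\e\le\omega_i^2$.

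To prove the first bound in case (L), write $t\triangleq t_{i+J}$, $\xi\triangleq X_t-X_{t_i}$ and $\wt\xi\triangleq\wt X_t-X_{t_i}$. By Taylor's formula and \eqref{eq:osc},
\begin{align*}
U(t,X_t)-U(t,\wt X_t)={}&\nabla U(t,X_{t_i})(\xi-\wt\xi)+\tfrac12\tr\big(\nabla^2U(t,X_{t_i})(\xi\xi^*-\wt\xi\wt\xi^*)\big)\\
&+O((1+M_i)\omega_i^3).
\end{align*}
We split both increments at the stopping point $\sigma(t_i)$:
\[
\xi=\xi_0+N+(y(t)-y(t_i)),\qquad\wt\xi=\xi_0+\wt N+(\wt y(t)-y(t_i)).
\]
Here
\[
\xi_0\triangleq\sum_k\big(Y_k(\sigma_k(t_i))-Y_k(\tau_k(t_i))\big),\qquad N\triangleq\sum_k\big(Y_k(\tau_k(t))-Y_k(\sigma_k(t_i))\big),
\]
and $\wt N$ is defined like $N$ with $\wt\tau_k(t)$ in place of $\tau_k(t)$. The term $\xi_0$ is $\cG_{t_i}$-measurable and common to both increments. The terms $\xi_0,N,\wt N$ are $O(\omega_i)$, and the terms involving $y,\wt y$ are $O(\e)$. By \eqref{eq:over}, property (P3) applies to $N$ and to $\wt N$. It gives
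\begin{align*}
E_i[\xi-\wt\xi]&=E_i[y(t)-\wt y(t)],\\
E_i[\xi\xi^*-\wt\xi\wt\xi^*]&=\sum_kc_k\,E_i[\tau_k(t)-\wt\tau_k(t)]+O(E_i[\e\omega_i]).
\end{align*}
Therefore $Z_i=(\operatorname{Id}+A_i)E_i[\delta(t)]+O(E_i[\Gamma_i])$. The last bound in \eqref{eq:fluc} now yields \eqref{eq:ZT}.

\smallskip
\emph{Step 3: The drift of $Z$.} We claim that, on $\{i<\nu\}$,
\begin{equation}\label{eq:drift}
E_i[Z_{i+1}-Z_i]=E_i[H(t_{i+J+1})-H(t_{i+J})]=O\big(E_i[\e\omega_i^2+I_i]\big).
\end{equation}
In case (S), let $t\in[t_{i+J},t_{i+J+1}]$. By Taylor's formula and \eqref{eq:fluc},
\[
V(t,X_t)-V(t,\wt X_t)=\nabla V(t,X_{t_i})(X_t-\wt X_t)+O(\omega_i^2).
\]
By \eqref{eq:over} and (P3), $E_i[X_t-\wt X_t]=E_i[y(t)-\wt y(t)]=O(\e)$. Integrating over $t$ and adding the errors $e,\wt e$ gives \eqref{eq:drift}.

In case (L), we apply It\^o's formula to each scheme in its own filtration. By \eqref{eq:PDE}, the process
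\[
z(t)+U(t,X_t)-\int_s^t\big(V_\infty+(\operatorname{Id}+A(u,X_u))e(u)\big)\,du
\]
is an $(\cF_{\tau(t)})$-martingale on $[t_0,s+r]$, and the analogous statement holds for $\wt z$. By \eqref{eq:over} and (P1), every $\cG_{t_i}$-measurable subset of $B\cap\{i<\nu\}$ lies in both $\cF_{\tau(t_{i+J})}$ and $\cF_{\wt\tau(t_{i+J})}$. Hence, on $\{i<\nu\}$, the increments of both martingales over $[t_{i+J},t_{i+J+1}]$ vanish under $E_i$. The terms $V_\infty$ cancel, and \eqref{eq:drift} follows.

\smallskip
\emph{Step 4: Conclusion.} Consider the Doob decomposition of $(Z_{i\wedge\nu}-Z_0)_{i\le n}$. By \eqref{eq:ZT} and \eqref{eq:Gamma}, its martingale part has second moment $O(\e^2h^{1/2})$. By \eqref{eq:drift} and \eqref{eq:mom}, its predictable part has expected variation $O(n\e^2)=O(\e h)$. Moreover,
\[
E\Big[\max_{i\le n\wedge\nu}|Z_i-\Theta_i|^2\Big]\lesssim\sum_{i\le n}E[\Gamma_i^2]\lesssim\e^2h^{1/2}.
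\]
Thus $E[|\Theta_{n\wedge\nu}-\Theta_0|]\lesssim\e h^{1/4}$. Since $\|A\|\le1/2$, we have $|\Theta_0|\le\frac32\Lambda_0\e$, whereas $|\Theta_\nu|\ge\frac52\Lambda_0\e$ on $\{\nu\le n\}$. Markov's inequality completes the proof.
\end{proof}

\subsection{The Estimate on All Scales}

\begin{proposition}\label{prop:tail}
For all $T,p>0$ there are $C,\e_*>0$ with the following property. If $z,\wt z$ are $\eta$-schemes started no later than $s\le T$, and if $\e\ge\sqrt\eta$, $L\ge1$ and $L\e\le\e_*$, then
\[
P\Big(|\delta(s)|\le\e,\ \sup_{s\le t\le T}|\delta(t)|>L\e\Big)\le CL^{-p}.
\]
\end{proposition}

\begin{proof}
Put $\lambda\triangleq\Lambda+2K$, $\theta\triangleq\lambda^{-p}/2$ and $\e_j\triangleq\lambda^j\e$. Choose $h\le h_0$ so small that the bound in Lemma~\ref{lem:key} is at most $\theta$, and let $\e_*\triangleq h$. Let $N$ be the largest integer with $\lambda^N\le L$.

On $\{|\delta(s)|\le\e\}$ set $S_0\triangleq s$, and let $S_{j+1}$ be the first $t\in S_j+\eta\mathbb N$ with $\sup_{[S_j,t]}|\delta|>\Lambda\e_j$. As $|\delta'|\le2K$ and $\eta\le\e$, we have $|\delta|\le\e_j$ up to time $S_j$. The $S_j$ are $(\cG_t)$-stopping times with countably many values. Applying Lemma~\ref{lem:key} on each event $\{S_j=t\}$, we get
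\[
P(S_{j+1}-S_j\le h\,|\,\cG_{S_j})\le\theta\quad\text{on }\{S_j<\infty\},\qquad j<N.
\]
The event in the statement implies $S_N<T$. In that case at most $T/h$ of the $N$ gaps $S_{j+1}-S_j$ exceed $h$. We sum over the possible sets of short gaps and condition successively. This bounds the probability by $2^N\theta^{N-T/h}\le\theta^{-T/h}\lambda^pL^{-p}$.
\end{proof}

\subsection{From Schemes to Arb Paths}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
For all paths in the statement, $\Xi(z)$ stays in one random ball. Replace $V$ by $V_\infty+\1_{[0,T]}(t)\chi(x)(V-V_\infty)$, where $\chi$ runs through a sequence of smooth cutoff functions, and increase $K$ accordingly. Thus we may impose Assumption~\ref{ass:red}. We fix $\kappa\in(0,1/4)$ and prove \eqref{eq:stab} with exponent $1-4\kappa$. Constants may now also depend on $T$.

\smallskip
\emph{Step 1: A good event.} For $n\in\mathbb N$ put $h\triangleq2^{-n}$ and $\eta\triangleq h^4$. Let $R\triangleq T+KT+m+d$, and let $G_n$ be the set of points of $h^2\mathbb Z^{m+d}\cap(\R_+^m\times\R^d)$ of norm at most $R$. For $u\in h\mathbb Z_+\cap[0,T]$ and $g\in G_n$, let $z^{u,g}$ be the $\eta$-scheme started at $g$ at time $u$.

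We apply Proposition~\ref{prop:tail} with $L=h^{-\kappa}$ to each pair of these schemes, at the later of their starting times, and for each power of two $\e\in[h^2,2h^{1/3}]$. The number of choices is polynomial in $1/h$, while $p$ is arbitrary. By the Borel--Cantelli lemma, almost surely for all large $n$,
\begin{equation}\label{eq:good}
\sup_{u'\le t\le T}|z^{u,g}(t)-z^{u',g'}(t)|\le2h^{-\kappa}\big(|z^{u,g}(u')-g'|+h^2\big)
\end{equation}
whenever $u\le u'$ and $|z^{u,g}(u')-g'|\le h^{1/3}$.

Let $o_k(v,r)$ be the oscillation of $Y_k$ on $[v-r,v+r]\cap\R_+$, and put $C_1\triangleq K+m+d$. Doob's inequality gives $E[o_k(v,2C_1h)]\lesssim h^{1/2}$. Hence, again by the Borel--Cantelli lemma, almost surely for all large $n$,
\begin{equation}\label{eq:good2}
\sum_k\int_0^{R}o_k(v,2C_1h)\,dv\le h^{1/2-\kappa}.
\end{equation}
From now on we fix a path of $Y$ for which \eqref{eq:good} and \eqref{eq:good2} hold for all $n\ge n_0$.

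\smallskip
\emph{Step 2: Telescoping.} Let $z$ be admissible on $[s,s']$ with $|z(s)|\le T$, and assume that $s'-s\ge h$. Let $u_0<u_1<\dots$ be the points of $h\mathbb Z_+\cap[s,s']$. Let $g_j\in G_n$ be obtained by rounding $z(u_j)$ down, and write $z^j\triangleq z^{u_j,g_j}$. On $[u_j,u_{j+1}]$, both $z$ and $z^j$ stay within $C_1h$ of $z(u_j)$. Hence $d_j\triangleq|z^j(u_{j+1})-g_{j+1}|$ is $O(h)$. Comparing the derivatives of $z$ and $z^j$ gives the sharper bound
\[
d_j\lesssim h^2+\int_{u_j}^{u_{j+1}}|z'-V(t,\Xi(z))|\,dt+h\sum_ko_k(\tau_k(u_j),C_1h).
\]
The intervals $[\tau_k(u_j),\tau_k(u_j)+h/K)$ are disjoint, and for $v$ in the $j$-th of them we have $o_k(\tau_k(u_j),C_1h)\le o_k(v,2C_1h)$. Thus \eqref{eq:good2} gives $\sum_jd_j\lesssim\rho(z)+h^{1/2-\kappa}$.

For $t\in[u_j,u_j+h]\cap[s,s']$, write
\[
z^0(t)-z(t)=\sum_{i<j}\big(z^i(t)-z^{i+1}(t)\big)+\big(z^j(t)-z(t)\big).
\]
After enlarging $n_0$, we may apply \eqref{eq:good} to each term of the sum. We obtain
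\begin{equation}\label{eq:tele}
\sup_{u_0\le t\le s'}|z^0(t)-z(t)|\lesssim h^{-\kappa}\big(\rho(z)+h^{1/2-\kappa}\big).
\end{equation}

\smallskip
\emph{Step 3: Conclusion.} Put $\Delta\triangleq|z(s)-\wt z(s)|+\rho(z)+\rho(\wt z)$, and suppose that $\Delta\le h^{1/2}$ for some $n\ge n_0$. Then $|g_0-\wt g_0|\lesssim h^{1/2}$. We apply \eqref{eq:tele} to $z$ and to $\wt z$, and \eqref{eq:good} to their first schemes. This gives
\[
\sup_{[s,s']}|z-\wt z|\lesssim h^{1/2-2\kappa}.
\]
On the initial piece of length at most $h$, and also if $s'-s<h$, this bound follows from $|z'-\wt z'|\le2K$.

If $\Delta=0$, we let $n\to\infty$. If $0<\Delta\le2^{-n_0/2}$, we take the largest possible $n$ and obtain the bound $O(\Delta^{1-4\kappa})$. For larger $\Delta$ the claim is trivial, with a constant depending on $n_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniq}]
Write $Y_k(u)=Y_k^0(u)+\mu_ku+Q_k(u)$, where $Q_k$ is a compound Poisson process and $Y^0_k$ is centered with bounded jumps. In case (L) we put all jumps into $Q_k$. Let $V^0\triangleq(\beta_1,\dots,\beta_m,b+\sum_k\beta_k\mu_k)$.

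For each $j\in\mathbb N$ and each closed rational ball in $D$, choose a smooth $\chi\colon\R^d\to[0,1]$ with compact support in $D$ which equals one on that ball. The driver $Y^0$ and the coefficient $V_\infty+\1_{[0,j]}(t)\chi(x)(V^0-V_\infty)$ satisfy Assumption~\ref{ass:red}. We discard the null sets of Theorem~\ref{thm:stab} for these countably many coefficients and all $T\in\mathbb N$.

Let $z,\wt z$ be solutions on $[s,s']$ with $z(s)=\wt z(s)$. Let $s_1$ be the last time up to which they agree, and suppose that $s_1<s'$. The clocks are continuous and increasing, and $Y$ is right-continuous. Hence, for a short time after $s_1$, both $\Xi(z)$ and $\Xi(\wt z)$ stay in one of the above balls, and no clock meets a new jump of $Q_k$. During this time
\[
\Big(\tau(t),\ y(t)+\sum_k\big(\mu_k\tau_k(t)+Q_k(\tau_k(s_1))\big)\Big)
\]
solves \eqref{eq:ODE} with driver $Y^0$ and one of the above coefficients. So does its counterpart for $\wt z$, with the same value at $s_1$. By \eqref{eq:stab} they coincide, which contradicts the choice of $s_1$.
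\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
The $\eta$-schemes $z^\eta$ started at $(0,x)$ are admissible, and therefore relatively compact for local uniform convergence. Let $z$ be a limit point as $\eta\to0$. Its clocks are strictly increasing. Hence, along the subsequence, $\Xi(z^\eta([t]))\to\Xi(z(t))$ for all but countably many $t$, and $z$ solves \eqref{eq:ODE}.

By Theorem~\ref{thm:uniq} this solution is a.s. unique, so $z^\eta\to z$ almost surely. As the filtration is complete and right-continuous, it follows that $\tau(t)$ is a stopping point and that $z(t)$ is $\cF_{\tau(t)}$-measurable.

Let $\psi_k$ be the characteristic exponent of $Y_k$, that is, $E[e^{i\langle\xi,Y_k(u)\rangle}]=e^{u\psi_k(\xi)}$. By (P3), the process $\exp(\sum_k(i\langle\xi,Y_k(\tau_k(t))\rangle-\tau_k(t)\psi_k(\xi)))$ is a martingale. Integration by parts shows that
\[
e^{i\langle\xi,X_t\rangle}-\int_0^te^{i\langle\xi,X_s\rangle}\Big(i\langle\xi,b(s,X_s)\rangle+\sum_k\beta_k(s,X_s)\psi_k(\xi)\Big)ds
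\]
is a martingale as well. Fourier inversion gives the martingale problem.
\end{proof}

\section{Limit Theorems without Martingales}\label{sec:limit}

Let Assumption~\ref{ass:glob} hold and let $X$ be the solution from Theorem~\ref{thm:strong}.

\begin{assumption}\label{ass:appr}
The functions $V^n=(\beta_1^n,\dots,\beta_m^n,b^n)$ are Borel, $|V^n|\le K$, $\beta^n_k\ge1/K$, and
\begin{equation}\label{eq:Vconv}
\int_0^T\sup_{|\xi|\le T}|V^n(t,\xi)-V(t,\xi)|\,dt\to0,\qquad T>0.
\end{equation}
Moreover, $x^n\to x$, and $Y^n=(Y^n_1,\dots,Y^n_m)$ and $X^n$ are measurable processes which satisfy \eqref{eq:TC} with data $(x^n,V^n,Y^n)$.
\end{assumption}

No filtration appears in this assumption. The drivers $Y^n_k$ may depend on each other, $X^n$ may anticipate them, and the approximating equations need not have unique solutions.

\begin{theorem}\label{thm:limit}
Let Assumptions~\ref{ass:glob} and \ref{ass:appr} hold, and let $S$ be either $L^0$ or $\mathbb D$. If $Y^n\to Y$ weakly in $S^m$, then $(Y^n,X^n)\to(Y,X)$ weakly in $S^{m+1}$. If $Y^n\to Y$ in probability in $S^m$, then $X^n\to X$ in probability in $S$.
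\end{theorem}

\begin{proof}
Let $z^n=(\tau^n,y^n)$ be the admissible path associated with $X^n$.

\smallskip
\emph{Step 1: A pathwise statement.} Fix a path of $Y$ for which the conclusion of Theorem~\ref{thm:uniq} holds, and deterministic paths $Y^n\to Y$ in $(L^0)^m$. Let $z=(\tau,y)$ be a limit point of $(z^n)$, and pass to the corresponding subsequence. A change of variables gives
\[
\int_0^T1\wedge|Y_k^n-Y_k|(\tau_k^n(t))\,dt\le K\int_0^{KT}1\wedge|Y_k^n-Y_k|(u)\,du\to0 .
\]
Furthermore, $Y_k(\tau^n_k(t))\to Y_k(\tau_k(t))$ for all but countably many $t$. Hence $X^n\to\Xi(z)$ in $L^0$. By \eqref{eq:Vconv} and dominated convergence, $z$ solves \eqref{eq:ODE}. By uniqueness, the whole sequence $(z^n)$ converges to $z$, and $X^n\to X$ in $L^0$.

\smallskip
\emph{Step 2: The Skorokhod topology.} Suppose in addition that $Y^n_k\to Y_k$ in $\mathbb D$. The $\tau^n_k$ are homeomorphisms of $\R_+$ which converge locally uniformly to the homeomorphism $\tau_k$. Hence $Y^n_k\circ\tau^n_k\to Y_k\circ\tau_k$ in $\mathbb D$. The sum over $k$ converges as well, provided the limits have no common jumps \cite[Proposition VI.2.2]{JS}.

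This proviso holds almost surely. Indeed, let $N_k$ be the compensated number of jumps of $Y_k$ larger than $r>0$. For $j\ne k$, the processes $N_j\circ\tau_j$, $N_k\circ\tau_k$ and their product are martingales by (P3). Their quadratic covariation counts common jumps larger than $r$ and has mean zero. So it vanishes.

\smallskip
\emph{Step 3: Conclusion.} The statement on convergence in probability follows by passing to almost surely convergent subsequences. For weak convergence, note that the pairs $(Y^n,z^n)$ are tight, because the $z^n$ are uniformly Lipschitz. Apply Skorokhod's representation theorem to any weakly convergent subsequence. The equation is a measurable property of $(Y^n,z^n)$ and is therefore preserved. Steps 1 and 2 identify the limit.
\end{proof}

\begin{example}[Dependent event streams]
Let $N_1,\dots,N_m$ be counting processes such that $n^{-1/2}(N_k(nu)-nu)$ converge jointly to independent Brownian motions with variances $v_k>0$. Nothing else is assumed about them. Let $\zeta_1,\dots,\zeta_m$ span $\R^d$. Let $\beta_k,\gamma_k$ be bounded Lipschitz functions with $\inf\beta_k>0$ and $\sum_k\beta_k\zeta_k=0$. Consider
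\[
X^n_t=x+n^{-1/2}\sum_k\zeta_kN_k\Big(\int_0^t\big(n\beta_k+\sqrt n\,\gamma_k\big)(X^n_s)\,ds\Big).
\]
By Theorem~\ref{thm:limit}, $X^n$ converges weakly to the diffusion with drift $\sum_k\gamma_k\zeta_k$ and diffusion matrix $\sum_kv_k\beta_k\zeta_k\zeta_k^*$. For Poisson streams this is a textbook application of the martingale problem method. Here the streams may, for instance, be generated by deterministic dynamical systems with random initial states.
\end{example}

\begin{remark}[Fixed times of discontinuity]
Add a deterministic, locally bounded Borel path $\xi_t$ to the right-hand side of \eqref{eq:TC}. It might be a frozen random environment, which is one of the motivations of \cite{CPS}. Then $X-\xi$ solves \eqref{eq:TC} with the coefficient $V(t,\cdot+\xi_t)$. As we assume no regularity in time, our theorems apply to it, however the discontinuities of $\xi$ are distributed. If $V$ is globally Lipschitz in $x$, then convergence $\xi^n\to\xi$ in $L^0$ already implies \eqref{eq:Vconv} for the shifted coefficients.
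\end{remark}

\section{Equations without Strong Solutions}\label{sec:counter}

In this section we prove Theorem~\ref{thm:sharp}. The equation now reads
\begin{equation}\label{eq:two}
\tau_k'(t)=\beta_k\big(t,W_1(\tau_1(t)),W_2(\tau_2(t))\big),\qquad k=1,2.
\end{equation}
Both examples use times $t_n\downarrow0$ and stages $[t_{n+1},t_n)$, $n\ge n_0$. Let $p(n)\in\{1,2\}$ alternate with $n$, and put $q(n)\triangleq p(n+1)$. During stage $n$, the rate of clock $p(n)$ depends only on $t$ and $x_{q(n)}$, and the rate of clock $q(n)$ is constant. After $t_{n_0}$ both rates depend only on $t$, and eventually they equal one.

Started at a time $t_\ell$ from a deterministic point, \eqref{eq:two} is therefore solved by successive integrations. By (P1), the resulting clocks are stopping points. For two such solutions $\tau^\ell,\wt\tau^\ell$ we write
\[
\delta_n\triangleq|\tau^\ell_{p(n)}(t_n)-\wt\tau^\ell_{p(n)}(t_n)|,\qquad n_0\le n\le\ell .
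\]

\subsection{A Criterion}

\begin{lemma}\label{lem:crit}
Let the rates be as above, bounded and continuous in $x$, and let the martingale problem be well-posed. Suppose that there are $c>0$ and pairs of starting points, tending to zero as $\ell\to\infty$, such that $P(\delta_{n_0}\ge c)\ge1/2$ for all $\ell>n_0$. Then \textup{(i)} and \textup{(ii)} of Theorem~\ref{thm:sharp} hold.
\end{lemma}

\begin{proof}
We extend $\tau^\ell$ and $\wt\tau^\ell$ as constants to $[0,t_\ell]$. With probability at least $1/2$ we have $\delta_{n_0}\ge c$ for infinitely many $\ell$. Along these $\ell$, the Arzel\`a--Ascoli theorem produces two different solutions of \eqref{eq:two} which start from zero. The clocks are functions of $X$, so the corresponding processes $X$ also differ. This proves (i).

Suppose that a measurable function $X$ of $W$, with clocks $\tau$, solves both \eqref{eq:TC} and the martingale problem. By (P3), the processes $X^\ell_k\triangleq W_k\circ\tau^\ell_k$ are orthogonal martingales with quadratic variations $\tau^\ell_k-\tau^\ell_k(0)$. Hence every weak limit point $(W',\tau',X')$ of the tight sequence $(W,\tau^\ell,X^\ell)$ satisfies \eqref{eq:TC}, and $X'$ solves the martingale problem. So $X'$ has the law of $X$.

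For any solution, the clocks are integrals of the rates along $X$, and they map $\R_+$ onto $\R_+$. Thus $X_k=W_k\circ\tau_k$ determines $(W,\tau)$ as a fixed measurable function of $X$. It follows that $(W,\tau^\ell)\to(W,\tau)$ weakly. As $\tau$ is a function of $W$, this implies $\tau^\ell\to\tau$ in probability \cite[Proposition 3.5]{JM}. The same argument applies to $\wt\tau^\ell$, which contradicts $P(\delta_{n_0}\ge c)\ge1/2$.
\end{proof}

\subsection{H\"older Rates}

\begin{lemma}\label{lem:LO}
For every large $R\in\mathbb N$ there is a step function $f_R\colon\R\to\{-1,0,1\}$, vanishing outside $[0,R)$, with the following property. For every shift $a\ge1$, every real Brownian motion $B$ with arbitrary starting point, and every interval $I$ of length $L\ge1$,
\[
P\Big(\int_0^\infty\big(f_R(r)-f_R(r+a)\big)\sin(B_r)\,dr\in I\Big)\lesssim\frac L{\sqrt R}.
\]
\end{lemma}

\begin{proof}
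Let $s_0,\dots,s_{R-1}$ be independent fair signs, and put $s_j\triangleq0$ for $j\ge R$. For each $i\ge1$, the number of $j<R$ with $s_j\ne s_{j+i}$ stochastically dominates a binomial variable with parameters $R$ and $1/2$. It equals $R$ if $i\ge R$. By Hoeffding's inequality and a union bound, for large $R$ we can fix the signs such that this number is at least $R/4$ for every $i\ge1$. Put $f_R\triangleq\sum_js_j\1_{[j,j+1)}$ and $\varphi\triangleq f_R-f_R(\cdot+a)$.

If the fractional part of $a$ is at most $1/2$, then $\varphi=s_j-s_{j+\lfloor a\rfloor}$ on $[j,j+\frac12)$. Otherwise $\varphi=s_j-s_{j+\lfloor a\rfloor+1}$ on $[j+\frac12,j+1)$. In both cases there are at least $R/4$ disjoint intervals of length $1/2$ on each of which $\varphi$ is a nonzero integer constant.

Call such an interval \emph{good} if it contains a complete excursion of $\sin B$ from zero whose absolute integral is at least $c_0$. For a small absolute constant $c_0>0$, each interval is good with conditional probability at least $c_1>0$, given the past at its left endpoint. This follows from the Markov property and periodicity. By Azuma's inequality, at least $c_1R/8$ intervals are good, except on an event of probability $O(1/R)$.

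The process $\sin B$ is a diffusion on $[-1,1]$ which is symmetric about zero. Hence, given $|\sin B|$, the signs of its excursions after its first zero are independent and fair, see \cite[Chapter XII]{RY}. Up to a constant, our integral is then a sum of independent fair signs with fixed coefficients. At least $c_1R/8$ of these coefficients have modulus at least $c_0$. Erd\H os's inequality \cite{Er} states that a signed sum with $N$ such coefficients lies in a given interval of length $c_0$ with probability $O(N^{-1/2})$. Covering $I$ by $O(L)$ such intervals proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp} in case \textup{(a)}]
Put $R_n\triangleq\lceil2^{(1+\gamma)n}\rceil$ and $t_n\triangleq\sum_{j\ge n}4^{-j}R_j$, which is finite because $\gamma<1$. During stage $n$, with $p=p(n)$ and $q=q(n)$, set
\[
\beta_q\triangleq1,\qquad\beta_p(t,x)\triangleq1+\tfrac12\,2^{-\gamma n}f_{R_n}\big(4^n(t-t_{n+1})\big)\sin(2^nx_q).
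\]
At all other times both rates equal one. These rates satisfy (a), and the martingale problem is well-posed by \cite[Theorem 7.2.1]{SV}.

We start at time $t_\ell$ from $(0,0)$ and from $4^{1-\ell}(1,1)$, so that $\delta_\ell=4^{1-\ell}$. Let $n<\ell$, put $\sigma\triangleq\tau^\ell(t_{n+1})\vee\wt\tau^\ell(t_{n+1})$, and condition on $\cF_\sigma$. Suppose that $a\triangleq4^n\delta_{n+1}\ge1$. By (P2), the process $B_r\triangleq2^nW_q(\sigma_q+4^{-n}r)$, $r\ge0$, is conditionally a Brownian motion. A change of variables gives
\[
\delta_n=\tfrac12\,2^{-\gamma n}4^{-n}\,\Big|\,\xi+\int_0^\infty\big(f_{R_n}(r)-f_{R_n}(r+a)\big)\sin(B_r)\,dr\Big|.
\]
Here $\xi$ is $\cF_\sigma$-measurable. It collects the previous difference of the clocks $p$ and the contribution of $W_q$ before $\sigma_q$. By Lemma~\ref{lem:LO} with $L=16\cdot2^{\gamma n}$,
\[
P\big(\delta_{n+1}\ge4^{-n},\ \delta_n<4^{1-n}\big)\lesssim2^{\gamma n}R_n^{-1/2}\le2^{-(1-\gamma)n/2}.
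\]
For large $n_0$ these probabilities sum to at most $1/2$ over $n\ge n_0$. Then $P(\delta_{n_0}\ge4^{1-n_0})\ge1/2$ for all $\ell>n_0$, and Lemma~\ref{lem:crit} applies.
\end{proof}

\subsection{Smooth Rates which Vanish}

\begin{proof}[Proof of Theorem~\ref{thm:sharp} in case \textup{(b)}]
Put $t_n\triangleq1/n$, $a_n\triangleq16^{-n}$ and $g(v)\triangleq(2+\sin v)^2$. Then $1\le g\le9$, and $g'\ge1$ on $[-1,1]$. Let $\phi_n$ be the affine rescaling to $(t_{n+1},t_n)$ of a fixed nonnegative smooth bump, normalized by $\int\phi_n^2=1$. During stage $n$ set
\[
\beta_{q(n)}\triangleq0,\qquad\beta_{p(n)}(t,x)\triangleq a_n\phi_n(t)^2g(x_{q(n)}).
\]
Both rates vanish at $t=0$. After $t_{n_0}$ both equal $\chi(t)^2$, where $\chi\geq 0$ is smooth, vanishes near $t_{n_0}$, and equals one for $t\ge1$. Each derivative of $\phi_n$ grows only polynomially in $n$, so (b) holds. The martingale problem is well-posed by It\^o's theory.

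Write $u_n\triangleq\tau^\ell_{p(n)}(t_n)$ for $n\le\ell$, and let $u_{\ell+1}$ be the starting value of clock $q(\ell)$. Define $\wt u_n$ in the same way. Then
\[
u_n=u_{n+2}+a_n\,g\big(W_{p(n+1)}(u_{n+1})\big),\qquad n_0\le n<\ell .
\]
We start from $u_{\ell+1}=\wt u_{\ell+1}=a_{\ell+1}$, $u_\ell=a_\ell$ and $\wt u_\ell=2a_\ell$. By induction, $u_n,\wt u_n\in[a_n,10a_n]$.

Let $n_0<n\le\ell$, and let $\mathcal H_n$ be generated by $W_{q(n)}$ and by $W_{p(n)}$ restricted to $[0,10a_{n+2}]$. The variables $u_n,\wt u_n,u_{n+1},\wt u_{n+1}$ are $\mathcal H_n$-measurable, and $u_n,\wt u_n>10a_{n+2}$. Given $\mathcal H_n$ and $W_{p(n)}(u_n\wedge\wt u_n)$, the variable $G\triangleq W_{p(n)}(u_n\vee\wt u_n)$ is therefore Gaussian with variance $\delta_n$. Moreover, $\delta_{n-1}=a_{n-1}|g(G)-\xi|$, where $\xi$ is fixed by the conditioning. Using $g'\ge1$ on $[-1,1]$, we obtain
\[
P\big(\delta_n\ge a_n^4,\ \delta_{n-1}<a_{n-1}^4\big)\le\frac{2a_{n-1}^3}{\sqrt{2\pi}\,a_n^2}+P\Big(\sup_{v\le10a_n}|W_{p(n)}(v)|>1\Big)\lesssim a_n .
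\]
For large $n_0$ these probabilities sum to at most $1/2$. Since $\delta_\ell\ge a_\ell^4$, Lemma~\ref{lem:crit} applies with $c=a_{n_0}^4$.
\end{proof}

\end{document}
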